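\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\om}{\omega}
\newcommand{\tom}{\tilde{\omega}}
\newcommand{\Om}{\Omega}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\ra}{\rightarrow}
\newcommand{\eop}{\hfill$\Box$\bigskip}

\title{A monomial approach to the weight filtration on the crystalline fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kim and Hain that, for a semi-stable log scheme over a finite field, the weight spectral sequence of the crystalline fundamental group degenerates at $E_2$ and yields a mixed isocrystal. The geometric work is reduced to splittings of the logarithmic De Rham complex of a polynomial ring.
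\end{abstract}

\section{Introduction}

We fix a finite field $k$ with $q=p^f$ elements, and put $W_n=W_n(k)$, $W=W(k)$ and $K=W[1/p]$. The Frobenius of these rings is $\sigma$. A CDGA is a commutative differential graded algebra.

Let $Y$ be a proper connected semi-stable log scheme over $k$, with a base point $y$. In \cite{KH}, Kim and Hain apply the Thom-Whitney functor to the De Rham-Witt complex $W\om_Y$ to obtain a CDGA $A_Y$. They form its bar complex $B(Y,y)$ and take $Cr(Y,y)=H^0(B(Y,y))$ as the coordinate ring of the crystalline fundamental group. When the components of $Y$ are smooth, they replace $A_Y$ by a filtered CDGA built from the intersections of the components, following Hain's construction of limit mixed Hodge structures \cite{Ha}. Their main result concerns the spectral sequence of the resulting filtration on the bar complex. Our aim is to prove that result, for the same filtration, by more elementary means.

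The difficulty lies in showing that the filtered CDGA is well defined, that it is a model of $A_Y$, and that its graded pieces are pure. The sheaves involved are cohomology sheaves of De Rham complexes modulo $p^n$, and several exact sequences of complexes must be shown to stay exact in cohomology. In \cite{KH} each sequence needs its own argument. These use Illusie's formula for the cocycles modulo $p^n$, Cartier isomorphisms for sums of ideals, an induction on $n$ through Hyodo's operator ${\bf p}$ \cite{Hy}, and Mokrane's retraction \cite{Mo}. Different liftings are then compared on a blow-up of their product, and compatibility with the projections is taken from \cite{Na1}.

The closest later work is Nakkajima's book \cite{Na2}. It points out problems in the original construction and rebuilds the filtered CDGA over much more general bases, by a theory of derived PD-Hirsch extensions of crystalline complexes. Matsuue \cite{Ma} obtains the residue isomorphisms and the weight spectral sequence for cohomology from an explicit basis of log Witt differentials. If one wants only some mixed structure on a unipotent fundamental group, it can be read off from the Frobenius eigenvalues once $H^1$ is known to be mixed (cf.\ \cite{Ch}, \cite{Pr}). For our $Y$, that route relies on the weight spectral sequence of \cite{Mo}, \cite{Na1} or \cite{Ma}, and it says nothing about the spectral sequence of the bar complex.

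Our observation is that, on a polynomial ring, all the sequences in question are {\em split} as sequences of complexes over $W$. They therefore stay exact under any additive functor, in particular under cohomology modulo $p^n$, and this cohomology never has to be computed. The same splittings show that the filtered sheaves of \cite{KH} have a description in which no lifting appears. Thus one lemma (Lemma 4) replaces all the arguments listed above, and no PD envelopes or bases of Witt differentials are needed.

The ingredients are old. Grading by monomials and passing to \'etale algebras by means of Frobenius is how the Cartier isomorphism is usually proved (\cite{Ka}, 7.2), and the grading is also the basis of \cite{Il}, I.2, and of \cite{Ma}. Defining log De Rham-Witt sheaves inside a direct image from the smooth locus is Hyodo's idea (\cite{Hy}, \cite{HK} \S1). A description of the weight filtration by logarithmic factors is used in \cite{Ma} and \cite{GL}. The formal lemmas of Section 2 follow \cite{Ha} and \cite{KH}, and we include their proofs.

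To state the theorem, let $V$ be a $K$-vector space with a $\sigma$-linear endomorphism $\Phi$. Let $V_w$ be the subspace of vectors killed by $g(\Phi^f)$ for some monic polynomial $g$ over $K$ whose roots are algebraic integers with all complex absolute values equal to $q^{w/2}$. We say that $V$ is {\em pure of weight $w$} if $V=V_w$. A {\em mixed isocrystal} is a union of finite-dimensional $F$-isocrystals with an increasing $\Phi$-stable filtration, exhaustive and bounded below, whose $w$-th graded piece is pure of weight $w$.

\begin{thm}[\cite{KH}, Theorem 1]
Let $Y$ be a proper connected semi-stable log scheme over $k$, possibly with a horizontal divisor, whose irreducible components are smooth. Let $y\in Y(k)$ be an exact point. Then the spectral sequence of the weight filtration $P$ on the bar complex degenerates at $E_2$ and converges to $H^*(B(Y,y))$. The induced filtration makes $Cr(Y,y)$ a mixed isocrystal, compatibly with its Hopf algebra structure, and
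$$P_m\,Cr(Y,y)=\bigoplus_{w\le m}Cr(Y,y)_w .$$
\end{thm}

In \cite{KH} a pure isocrystal is finite-dimensional with integral characteristic polynomial. Finite-dimensionality has to be understood on each step of the bar filtration, where we prove it, because $Cr(Y,y)_0$ is infinite-dimensional already for a polygon of rational curves. We understand integrality in the sense of algebraic integers. This is the sense that passes to subquotients, as the step from $E_1$ to $E_\infty$ in \cite{KH} requires.

We use the basic properties of the Thom-Whitney functor, recalled in Section 2, and the four classical facts (A)--(D) of Section 3. From \cite{KH} we take only definitions. The comparison with the De Rham fundamental group (\cite{KH}, Theorem 2) is a separate result and is not discussed here.

\section{Algebraic prerequisites: mixed complexes}

Purity of weight $w$ is preserved by subquotients, extensions and direct sums, and weights add under tensor products. The sum of the $V_w$ in any $V$ is direct, $\Phi$ is bijective on each $V_w$, and $V_w=0$ for $w<0$.

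\begin{definition}
A mixed complex is a complex $C$ of $K$-vector spaces with a $\sigma$-linear endomorphism $\Phi$ and an exhaustive increasing filtration $P$ by $\Phi$-stable subcomplexes, such that $H^\nu(\Gr_mC)$ is pure of weight $\nu+m$ for all $\nu$ and $m$. It is bounded below if $P_mC=0$ for $m\ll0$.
\end{definition}

\begin{lem}
Let $C$ be a mixed complex that is an increasing union of subcomplexes which are mixed and bounded below for the induced filtration. Then its spectral sequence degenerates at $E_2$, we have $E_2=\Gr H^*(C)$, and the image of $H^\nu(P_mC)$ in $H^\nu(C)$ is $\bigoplus_{w\le\nu+m}H^\nu(C)_w$.
\end{lem}

{\em Proof.} The differential $d_r$ maps a subquotient of $H^\nu(\Gr_m)$ to a subquotient of $H^{\nu+1}(\Gr_{m-r})$. The weights differ by $r-1$, so $d_r=0$ for $r\ge2$.

If $C$ is bounded below, the spectral sequence converges, so $\Gr_mH^\nu(C)$ is pure of weight $\nu+m$. Then $P_mH^\nu$ is a sum of pure spaces of weights $\le\nu+m$, and $H^\nu/P_mH^\nu$ is a sum of pure spaces of larger weights. This gives the last assertion. The general case follows because $E_2$, $H^\nu(P_m)$, $H^\nu$ and $V\mapsto V_w$ commute with direct limits.
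\eop

We next recall two forms of the Thom-Whitney construction (\cite{NA}, \S\S2--4). Suppose we are given complexes $V_I$, indexed by the non-empty subsets $I\subset\{1,\ldots,c\}$, with transitive maps $V_I\ra V_J$ for $I\subset J$. Let $\Om(\Delta^I)$ be the polynomial forms with rational coefficients on the simplex with vertex set $I$. Let
$$\Tot^\ell(V)\subset\prod_I\Om^\ell(\Delta^I)\otimes_{\bf Q}V_I$$
consist of the families $(x_I)$ such that $x_J|_{\Delta^I}$ is the image of $x_I$ whenever $I\subset J$. Let $\Tot(V)$ be the total complex $\bigoplus_\ell\Tot^\ell(V)[-\ell]$. It is a CDGA if $V$ is a diagram of CDGA's, and integration is a quasi-isomorphism from $\Tot(V)$ to the \v Cech complex of $V$ (\cite{NA}, 2.14). Each $\Tot^\ell$ is an exact functor. Indeed, forms on the boundary of a simplex extend to the simplex, so the filtration by skeleta has graded pieces $\bigoplus_{|I|=s}\Om^\ell(\Delta^I,\partial\Delta^I)\otimes V_I$.

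The same construction, applied to $K\otimes\varprojlim_n$ of the global sections of the Godement resolution, gives the functor $TW$. It is defined on inverse systems $C=(C_n)$ of bounded complexes of \'etale sheaves of $W_n$-modules on $Y$ with surjective transition maps. It is exact, it takes CDGA's to CDGA's, and $TW(C)$ is naturally quasi-isomorphic to $K\otimes R\varprojlim R\Gamma(Y,C_n)$.

If the $V_I$ are filtered, the convolution of their filtration with the cosimplicial degree is, as in \cite{Ha},
\begin{equation}\label{diag}
P_m\Tot(V)=\bigoplus_\ell\Tot^\ell(P_{m+\ell}V)[-\ell].
\end{equation}
It is multiplicative if the filtrations of the $V_I$ are. Integration turns $\ell$ into the \v Cech degree.

\begin{lem}
If $V$ is a diagram of mixed complexes that are bounded below, then $\Tot(V)$ is mixed and bounded below.
\end{lem}

{\em Proof.} Only $0\le\ell<c$ occur, so the filtration is exhaustive and bounded below. The differential of $\Om(\Delta^I)$ lowers $P$, so it vanishes on $\Gr$. By exactness of $\Tot^\ell$,
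$$H^\nu(\Gr_m\Tot V)=\bigoplus_\ell\Tot^\ell\big(H^{\nu-\ell}(\Gr_{m+\ell}V)\big).$$
This is a subspace of a direct sum of spaces of weight $\nu+m$.
\eop

The bar complex of a non-unital CDGA $\bar A$, such as an augmentation ideal, is $B(\bar A)=\bigoplus_{s\ge0}(\bar A[1])^{\otimes s}$. Its differential is the sum of the differential of the tensor powers and a term that multiplies two adjacent factors. The tensors of length $\le s$ form a subcomplex $B_s(\bar A)$. By this filtration and the K\"unneth formula, $B$ preserves quasi-isomorphisms. If $\bar A$ has a multiplicative filtration $P$, one sets
\begin{equation}\label{barfil}
P_mB(\bar A)=\bigoplus_sP_{m-s}\big((\bar A[1])^{\otimes s}\big).
\end{equation}

\begin{lem}
Let $\bar A$ be mixed and bounded below, with $P$ and $\Phi$ multiplicative. Then $B(\bar A)$ satisfies the hypotheses of Lemma 1.
\end{lem}

{\em Proof.} Multiplying adjacent factors lowers $s$, so it vanishes on $\Gr$. Hence
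$$H^\nu(\Gr_mB(\bar A))=\bigoplus_sH^{\nu+s}\big(\Gr_{m-s}(\bar A^{\otimes s})\big),$$
which has weight $\nu+m$ by the K\"unneth formula. The same computation applies to each $B_s(\bar A)$, and these are bounded below.
\eop

\section{Review of the De Rham-Witt complex and its filtration}

The base of $Y$ is $\Spec k$ with the log structure generated by one element $t\mapsto0$. We write $M$ for the log structure of $Y$. Semi-stability means that, \'etale locally, $Y$ has a {\em chart}. This is an affine scheme $Z$, \'etale over
$$Z^0=\Spec W[t_1,\ldots,t_b,t_{b+1}^{\pm1},\ldots,t_r^{\pm1}],\qquad 1\le a\le b\le r,$$
in which $Y$ is defined by $p=t_1\cdots t_a=0$, with $M$ generated by $t_1,\ldots,t_b$ and with $t=t_1\cdots t_a$. The admissible liftings of \cite{KH} are locally of this form, since a coordinate $t_i$ with $i>b$ may be replaced by $1+t_i$. The coordinates $t_{a+1},\ldots,t_b$ define the horizontal divisor, on which we impose no global condition.

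Let $Y_1,\ldots,Y_c$ be the components of $Y$, and $Y_I=\bigcap_{i\in I}Y_i$. Since they are smooth, we may use charts in which $t_1,\ldots,t_a$ cut out the traces of $a$ distinct components. In a chart we number the components accordingly. Let $\iota:U\hookrightarrow Y$ be the smooth dense open set where exactly one of $t_1,\ldots,t_b$ vanishes. It is the disjoint union of the $U_i=U\cap Y_i$. To say that $y$ is exact means that $y\in U(k)$.

For a complex $C$ of sheaves on a $W$-scheme and a fixed $n\ge1$, put
$$h(C)=\mathcal H^*(C/p^nC).$$
This is a graded \'etale sheaf on the special fiber. If $C$ is $W$-flat, it carries the Bockstein differential. We use the following facts.

\begin{itemize}
\item[(A)] For $V$ smooth over $k$, the CDGA $W_n\Om_V$ is generated by $W_n\cO_V$. If $V$ is also proper, $W\Om_V$ computes crystalline cohomology, compatibly with the endomorphism $\Phi$ induced by the absolute Frobenius (\cite{Il}, I.1, II.1, II.2).

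\item[(B)] If $\mathcal V$ is a smooth $W$-lifting of $V$, there is a $\sigma^n$-linear isomorphism of CDGA's $W_n\Om_V\simeq h(\Om_{\mathcal V/W})$, functorial in $\mathcal V$. In degree zero it is $(x_0,\ldots,x_{n-1})\mapsto\sum p^i\tilde x_i^{\,p^{n-i}}$, where the tilde denotes a lift (\cite{IR}, III.1). In particular it takes $\dlog[v]$ to $d\tilde v/\tilde v$ for a unit $v$.

\item[(C)] The Hyodo-Kato complex is defined by extending (B): if $\om$ is the relative log De Rham complex of a local log smooth lifting of $Y$, then $W_n\om_Y=h(\om)$. Over $U$, (B) identifies it with $W_n\Om_U$, together with its projections and $\Phi$. For $Y$ proper, $A_Y=TW(W\om_Y)$ has finite-dimensional cohomology (\cite{HK}, \S\S3--4).

\item[(D)] For $V$ smooth and proper over $k$, $H^\nu_{cr}(V/W)\otimes K$ is pure of weight $\nu$ (\cite{KM} in the projective case, \cite{CL} in general; see also \cite{Su}).
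\end{itemize}

We now define the filtered sheaves without using charts. Let $\theta$ be a closed exterior variable of degree one, with $\Phi\theta=p\theta$. On $U$, a section of $M$ is locally of the form $vt^s$ for a unique unit $v$ and integer $s\ge0$. Setting $\dlog(vt^s)=\dlog[v]+s\theta$ gives a homomorphism
$$\dlog:M\ra\iota_*(W_n\Om_U\oplus\theta\,W_n\Om_U).$$

\begin{definition}
Inside $\iota_*(W_n\Om_U\oplus\theta\,W_n\Om_U)$, let $P_0$ be the sub-CDGA generated by $W_n\cO_Y$. Let $P_j$ be the $P_0$-module generated by the products of at most $j$ sections of $\dlog M$, with $P_j=0$ for $j<0$. Put $W_n\tom=\bigcup_jP_j$. Let $\cJ_i\subset W_n\tom$ be the ideal of sections that vanish on $U_i$, and for $I\subset\{1,\ldots,c\}$ put
$$W_n\tom_I=W_n\tom\Big/\sum_{i\in I}\cJ_i,$$
with the image filtration. Thus $W_n\tom_\emptyset=W_n\tom$.
\end{definition}

By construction, $P$ is multiplicative, and the $P_j$ and $\cJ_i$ are preserved by $d$, by $\Phi$ and by the projections. The projections are surjective on each $P_jW_n\tom_I$, because the generators lift.

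Finally we recall the filtered CDGA of Kim and Hain. Adjoin the divided powers of a variable $u$ of degree zero, with $du^{[s]}=\theta u^{[s-1]}$ and $\Phi u^{[s]}=p^su^{[s]}$, and put
$$D_I=\bigoplus_{s\ge0}TW(W\tom_I)\,u^{[s]},\qquad
P_mD_I=\bigoplus_{s\ge0}TW(P_{m-2s}W\tom_I)\,u^{[s]}.$$
Let $D=\Tot\big((D_I)_{I\ne\emptyset}\big)$, filtered by (\ref{diag}).

Proposition 1 below shows that our sheaves are those of \cite{KH}, \S6. So $D$ is the union of the steps of the weight filtration on their algebra $TW(C(W\tom[u]))$. (Adjoining $u$ before taking the inverse limit also produces infinite series in $u$. These lie in no $P_m$ and do not enter the spectral sequence.) The filtration in Theorem 1 is the filtration (\ref{barfil}) on the bar complex of the augmentation ideal of $D$.

\section{The local splittings}

Fix a chart $Z$. Put $e_i=dt_i/t_i$, and write $e_S$ for the product of the $e_i$ with $i\in S$, in increasing order. In a chart, $\theta$ stands for $e_1+\cdots+e_a$. Below, $I\subset\{1,\ldots,a\}$ and $T\subset\{1,\ldots,b\}$.

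For $T\neq\emptyset$, let $X_T\subset Z$ be defined by the $t_i$ with $i\in T$. Let $X_\emptyset$ be defined by $t$. Put
$$\tom_I=\Om_{Z/W}(\log t_1\cdots t_b)\otimes\cO_{X_I},\qquad
\tom=\tom_\emptyset,\qquad\om=\tom/\theta\tom .$$
Thus $\om$ is the relative log De Rham complex of the lifting $X_\emptyset$ of $Y$. Let $P_j\tom_I$ be the image of $\bigoplus_{|T|\le j}\Om_Z\,e_T$. For $i\le a$, let $g_i$ be the product of the $t_l$ with $l\le b$ and $l\ne i$, so that $U_i$ is the special fiber of $X_i[1/g_i]$.

\begin{lem}
For every $n$, the following hold.
\begin{itemize}
\item[(a)] The map $\bigoplus_{|T|\le j}h(\Om_Z)e_T\ra h(P_j\tom_I)$ is surjective, and the map $h(P_j\tom_I)\ra h(\tom_I)$ is injective.

\item[(b)] For $I\ne\emptyset$, the rule $\alpha e_T\mapsto(\alpha|_{X_{I\cup T}})e_T$ gives an isomorphism
$$h(P_j\tom_I)/h(P_{j-1}\tom_I)\simeq\bigoplus_{|T|=j}h(\Om_{X_{I\cup T}})\,e_T .$$

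\item[(c)] The sequence $\bigoplus_{i\in I}h(t_i\tom)\ra h(\tom)\ra h(\tom_I)\ra0$ is exact, and $h(\tom_i)\ra h(\tom_i[1/g_i])$ is injective.

\item[(d)] The \v Cech sequence
$$0\ra h(\tom)\ra\bigoplus_{|I|=1}h(\tom_I)\ra\bigoplus_{|I|=2}h(\tom_I)\ra\cdots$$
is exact.

\item[(e)] For $m>b$, the sequence
$$0\ra h(P_0\tom)\stackrel{\theta}{\ra}h(P_1\tom)\stackrel{\theta}{\ra}\cdots
\stackrel{\theta}{\ra}h(P_m\tom)\ra h(\om)\ra0$$
is exact.
\end{itemize}
\end{lem}

{\em Proof.} Suppose first that $Z=Z^0$, and work with global sections. We show that each statement holds before $h$ is applied, and is split by $W$-linear maps that commute with $d$ up to sign. It then holds after taking cohomology modulo $p^n$, which is an additive functor.

Let $\Lambda$ be the exterior algebra over $W$ on $e_1,\ldots,e_r$. The log De Rham complex of $Z^0$ is the direct sum of the subcomplexes
$$t^\mu\Lambda,\qquad\mu\in{\bf N}^b\times{\bf Z}^{r-b},$$
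where $t^\mu=\prod t_i^{\mu_i}$. On $t^\mu\Lambda$, the differential is multiplication by $\sum\mu_ie_i$. Put $z(\mu)=\{i\le a:\mu_i=0\}$. Then $\tom_I$ is the sum of those $t^\mu\Lambda$ for which $z(\mu)$ is non-empty and contains $I$. All our maps preserve $\mu$.

Call $\{i\in S:i\le b,\ \mu_i=0\}$ the {\em pole set} of the basis element $t^\mu e_S$. The basis elements without poles span $\Om_Z$, and those with at most $j$ poles span $P_j$. Since $d$ involves $e_i$ only when $\mu_i\ne0$, {\em the differential preserves the pole set}.

(a) The basis elements with more than $j$ poles span a complementary subcomplex to $P_j\tom_I$. A basis element with pole set $T$ can be written as $\pm(t^\mu e_{S-T})e_T$ with $t^\mu e_{S-T}\in\Om_Z$, and this defines a section of the first map.

(b) Let $t^\mu e_S$ have no poles and let $|T|=j$. The class of $t^\mu e_Se_T$ in $\Gr_j\tom_I$ is zero unless $\mu$ vanishes on $I\cup T$, and the same is true of the restriction of $t^\mu e_S$ to $X_{I\cup T}$. The remaining elements form a basis on either side. So the rule is an $\cO_Z$-linear isomorphism of complexes $\Gr_j\tom_I\simeq\bigoplus\Om_{X_{I\cup T}}e_T$, and $P_{j-1}$ is a direct summand of $P_j$ by (a).

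(c) Consider a summand $C=t^\mu\Lambda$ of $\tom$. If $\mu$ vanishes on $I$, the sequence is $0\ra C=C\ra0$. Otherwise it is $C^s\ra C\ra0\ra0$, where $s\ge1$ and the first map is the sum. Inverting $g_i$ in $\tom_i$ merely adds summands $t^\mu\Lambda$ with negative exponents.

(d) The part of multidegree $\mu$ is the tensor product of $t^\mu\Lambda$ with the augmented integral cochain complex of the non-empty simplex with vertex set $z(\mu)$. The latter is contractible.

(e) Choose $i\in z(\mu)$, and let $\kappa$ be the contraction of $t^\mu\Lambda$ with the vector dual to $e_i$. Because $\mu_i=0$, it anticommutes with $d$ and maps $P_j$ to $P_{j-1}$. Because $i\le a$, we have $\kappa\theta+\theta\kappa=1$. As $P_{m-1}\tom=\tom$, the maps $\kappa:P_j\tom\ra P_{j-1}\tom$ and $\kappa\theta:\om\ra P_m\tom$ form a contracting homotopy.

\medskip
Now let $Z$ be arbitrary. Put $R^0=\Gamma(Z^0,\cO)/p^n$, and let $\Spec R$ be \'etale over $Z\otimes W_n$. The $\sigma$-linear Frobenius lift $\phi:t_i\mapsto t_i^p$ of $R^0$ extends uniquely to a Frobenius lift of $R$. The map
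$$R\otimes_{R^0,\phi^n}R^0\ra R,\qquad x\otimes x'\mapsto\phi^n(x)x',$$
is an isomorphism, since it is a map of \'etale $R^0$-algebras that reduces modulo $p$ to a relative Frobenius.

Let $C$ be any of the complexes in the statement, reduced modulo $p^n$, and let $C^0$ be the global sections of its counterpart on $Z^0$. As graded modules, $C(R)=R\otimes_{R^0}C^0$. Hence
$$R\otimes_{R^0,\phi^n}C^0\ra C(R),\qquad x\otimes\alpha\mapsto\phi^n(x)\alpha,$$
is bijective. Since $\phi^*$ is divisible by $p$ on one-forms, $d\phi^n(x)=0$ modulo $p^n$. So this bijection is an isomorphism of complexes, and flatness gives
$$H^*(C(R))=R\otimes_{R^0,\phi^n}H^*(C^0).$$
The right side is a quasi-coherent sheaf as $R$ varies, so it equals $h(C)(R)$. The maps in (a)--(e) come from $\cO_Z$-linear maps, so they are obtained from those for $Z^0$ by this flat base change. The statements follow.
\eop

\begin{prop}
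In each chart there are isomorphisms of CDGA's $W_n\tom_I\simeq h(\tom_I)$, compatible as $I$ varies, which take $P_j$ to $h(P_j\tom_I)$. On $Y$ there are exact sequences
\begin{equation}\label{cech}
0\ra W_n\tom\ra\bigoplus_{|I|=1}W_n\tom_I\ra\bigoplus_{|I|=2}W_n\tom_I\ra\cdots
\end{equation}
and, for $m>\dim Y+1$,
\begin{equation}\label{theta}
0\ra P_0W_n\tom\stackrel{\theta}{\ra}\cdots\stackrel{\theta}{\ra}P_mW_n\tom\ra W_n\om_Y\ra0 .
\end{equation}
Here $P_mW_n\tom=W_n\tom$, and the last map is a map of CDGA's that commutes with $\Phi$ and the projections.
\end{prop}

{\em Proof.} On $X_i[1/g_i]$ we have $\tom=\Om_{X_i}\oplus\theta\,\Om_{X_i}$. So (B) identifies $h(\tom)|_U$ with $W_n\Om_U\oplus\theta\,W_n\Om_U$, and takes $e_l$ to $\dlog t_l$ for $l\le b$. By (d) and (c), restriction to $U$ is an embedding
$$h(\tom)\hookrightarrow\iota_*(W_n\Om_U\oplus\theta\,W_n\Om_U).$$

By (A) and (B), the CDGA $h(\Om_Z)$ is generated by the Witt vectors of $Z\otimes k$, so its image is $P_0$. By (a), the image of $h(P_j\tom)$ is then $\sum_{|T|\le j}P_0\,e_T$. This is $P_j$, because $M$ is generated by $t_1,\ldots,t_b$ and units, and $\dlog$ of a unit lies in $P_0$. Hence $h(\tom)=W_n\tom$ as filtered CDGA's.

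By (c), $\cJ_i$ is the kernel of $h(\tom)\ra h(\tom_i)$, which is the image of $h(t_i\tom)$. Using (c) again, $W_n\tom_I=h(\tom_I)$, and the filtrations agree by (a). If some $Y_i$ with $i\in I$ misses the chart, then $W_n\tom_I=0$ there. So (\ref{cech}) is (d).

By (e), multiplication by $\theta$ embeds $h(\om)$ in $h(\tom)$. A section of $W_n\om_Y=h(\om)$ is therefore determined by its restriction to $U$, that is, $W_n\om_Y\subset\iota_*W_n\Om_U$. The local maps $h(\tom)\ra h(\om)$ are thus all restrictions of the single map $\theta\mapsto0$ between the direct images. That map respects products, $d$, $\Phi$ and the projections. Since $b\le r=\dim Y+1$, (\ref{theta}) is (e).
\eop

Kim and Hain define their filtered sheaves as $h(P_j\tom_I)\subset h(\tom_I)$. Their gluing maps, projections and Frobenius are the standard ones over $U$, and are compatible with the maps $h(\tom)\ra h(\tom_I)$. Since $h(\tom)$ embeds in its direct image from $U$ and surjects onto $h(\tom_I)$, these structures coincide with ours.

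\section{The weight spectral sequence: proof of Theorem 1}

\begin{prop}
There are quasi-isomorphisms of CDGA's $A_Y\leftarrow D_\emptyset\ra D$ that commute with $\Phi$.
\end{prop}

{\em Proof.} The first map kills $\theta$ and the $u^{[s]}$ with $s>0$. Consider the complex of pro-sheaves
$$Q_m=\bigoplus_{s=0}^m(P_{m-s}W\tom)\,u^{[s]}.$$
For large $m$ it is the total complex of the finite resolution (\ref{theta}), so $Q_m\ra W\om_Y$ is a quasi-isomorphism at every level. Hence $TW(Q_m)\ra A_Y$ is a quasi-isomorphism. Since $D_\emptyset$ is the increasing union of the $TW(Q_m)$, so is $D_\emptyset\ra A_Y$.

The second map sends an element to the constant family of its images in the $D_I$. After integration it becomes the augmentation from $D_\emptyset$ to the \v Cech complex of the $D_I$. Filter both sides by the degree in $u$. On each graded piece we get a quasi-isomorphism by (\ref{cech}), and the filtrations are exhaustive and bounded below.
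\eop

\begin{prop}
The complex $D$ is mixed and bounded below.
\end{prop}

{\em Proof.} Fix $I\neq\emptyset$ and $j\ge0$. Let $\pi:V\ra Y$ be the scheme that parametrizes a point of $Y_I$ together with an ordered $j$-tuple of distinct basis elements of the free monoid $M/\cO^*$ at that point. In a chart, $V$ is the disjoint union of the $X_{I\cup T}\otimes k$, taken over all $T$ with $|T|=j$ and all orderings of $T$. These pieces glue, since the generators $t_l$ of $M$ that vanish at a point are unique up to order and units. So $V$ is finite over $Y$ and smooth over $k$, hence smooth and proper. The symmetric group acts on $V$ by reordering.

For a section $x$ of $M$, let $o_l(x)$ be the locally constant function on $V$ giving the coefficient in $x$ of the $l$-th chosen basis element. Define
$$\Res:\Gr_jW_n\tom_I\ra\pi_*W_n\Om_V[-j],$$
$$\alpha\,\dlog x_1\cdots\dlog x_j\mapsto\det\big(o_l(x_{l'})\big)\,\pi^*\alpha,$$
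where $\alpha$ is a polynomial in sections of $W_n\cO_Y$ and their differentials. In a chart, Proposition 1, Lemma 4(b) and (B) show that $\Res$ is well defined and is an isomorphism onto the subsheaf on which the symmetric group acts by the sign. The formula involves no chart, so this holds globally. It also shows that $\Res$ commutes with $d$ and the projections, and that $\Res\circ\Phi=p^j\,\Phi\circ\Res$.

Antisymmetrization gives a map in the other direction whose composite with $\Res$ is $j!$. After applying $TW$, this number is invertible. Since $\pi$ is finite, (A) therefore gives an injection
$$H^\nu(TW(\Gr_jW\tom_I))\hookrightarrow H^{\nu-j}_{cr}(V/W)\otimes K,$$
under which $\Phi$ corresponds to $p^j\Phi$. By (D), the left side is pure of weight $(\nu-j)+2j=\nu+j$.

Since $\theta\in P_1$ while $u$ has index two, the part of the differential of $D_I$ that comes from $du=\theta$ vanishes on $\Gr$. So, as complexes,
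$$\Gr_mD_I=\bigoplus_sTW(\Gr_{m-2s}W\tom_I)\,u^{[s]},$$
and $H^\nu$ of this has weight $(\nu+m-2s)+2s=\nu+m$. Thus $D_I$ is mixed, and $P_{-1}D_I=0$. Now apply Lemma 2.
\eop

{\em Proof of Theorem 1.} Say $y\in U_1$, and put $K_y=TW(y_*W)$, a CDGA with cohomology $K$. Evaluate Witt vectors at $y$, and send to zero the forms of positive degree and the $u^{[s]}$ with $s>0$. This gives compatible maps from $A_Y$, $D_\emptyset$ and $D$ to $K_y$, the last through the projection $D\ra D_{\{1\}}$. Let $\bar A_Y$, $\bar D_\emptyset$ and $\bar D$ be the kernels. We use them as augmentation ideals, so that $B(Y,y)=B(\bar A_Y)$.

(In \cite{KH}, \S5, the augmentation is followed by a quasi-isomorphism $K_y\ra K$. This enlarges the ideals by an acyclic complex, which for $D$ lies in $\Gr_0$. It changes neither the cohomology of the bar complex nor its spectral sequence from $E_1$ on.)

The map $TW(P_0W\tom)\ra K_y$ is surjective by exactness of $TW$, and it factors through each of $A_Y$, $D_\emptyset$ and $P_0D$. So Proposition 2 gives quasi-isomorphisms of the kernels, and hence quasi-isomorphisms
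$$B(Y,y)\leftarrow B(\bar D_\emptyset)\ra B(\bar D)$$
that commute with $\Phi$.

Moreover, $P_{-1}D$ maps to zero in $K_y$. Therefore $\Gr_m\bar D=\Gr_mD$ for $m\ne0$, and
$$0\ra\Gr_0\bar D\ra\Gr_0D\ra K_y\ra0$$
is exact. The last map is surjective on cohomology, since it takes $1$ to $1$. Thus $H^*(\Gr\bar D)\subset H^*(\Gr D)$, and $\bar D$ is mixed and bounded below by Proposition 3.

By Lemmas 3 and 1, the spectral sequence of $(B(\bar D),P)$ degenerates at $E_2$ and converges to $H^*(B(Y,y))$. In degree zero, Lemma 1 gives
$$P_m\,Cr(Y,y)=\bigoplus_{0\le w\le m}Cr(Y,y)_w,$$
and these subspaces exhaust $Cr(Y,y)$. The steps of the bar filtration on $Cr(Y,y)$ are the images of the $H^0(B_s(\bar A_Y))$. They are $\Phi$-stable, and they are finite-dimensional by (C) and the K\"unneth formula. So $Cr(Y,y)$ is a mixed isocrystal. Finally, the structure maps of the Hopf algebra commute with $\Phi$. They therefore preserve the grading by weight, and hence the filtration $P$.
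\eop

The same argument shows that every $H^\nu(B(Y,y))$ is a mixed isocrystal, with $P$ shifted by $\nu$. Passing to the dual of the indecomposables of $Cr(Y,y)$ gives the weight filtration on the Lie algebra of the crystalline fundamental group.

\end{document}
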